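\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cw}{\mathcal W}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Smooth density for nilpotent RDEs]{An elementary proof of smooth density\\ for nilpotent rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Hu and Tindel on the smoothness of the density for nilpotent equations driven by a fractional Brownian motion. We integrate by parts with respect to finitely many Gaussian variables, and control the weights by factoring a polynomial in one variable. No Norris type lemma, Malliavin calculus or moment bound on the flow is needed. The proof covers all Hurst parameters $H>1/4$, and the Lie brackets need not be constant.
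\end{abstract}

\subjclass[2020]{60L20, 60H10, 60G22}
\keywords{fractional Brownian motion, rough paths, nilpotent vector fields, hypoellipticity}

\maketitle

\section{Introduction}

Consider a fractional Brownian motion $B=(B^1,\ldots,B^d)$ with Hurst parameter $H$, that is, a centered Gaussian process with independent coordinates such that $B_0=0$ and $\be[(B^i_t-B^i_s)^2]=|t-s|^{2H}$. Given smooth vector fields $V_1,\ldots,V_d$ on $\R^m$, a point $a\in\R^m$ and $T>0$, we study the law of the solution to the rough differential equation
\begin{equation}\label{eq:sde}
dy_t=\sum_{i=1}^d V_i(y_t)\,dB^i_t,\qquad t\in[0,T],\qquad y_0=a.
\end{equation}

Under H\"ormander's condition, this law was shown to have a smooth density by Baudoin and Hairer \cite{BH} when $H>1/2$, and to have a density by Cass and Friz \cite{CF} when $H>1/4$. Hu and Tindel \cite{HT} obtained smoothness for $1/3<H<1/2$ and nilpotent vector fields with constant brackets. Their proof combines Malliavin calculus, moment estimates for the flow, and a rough version of Norris' lemma \cite{No}.

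The nilpotency assumption was later removed for vector fields that are bounded together with their derivatives, in the works \cite{HP,CLL,CHLT}. The nilpotent case itself has a more direct treatment. Baudoin, Ouyang and Zhang \cite{BOZ} adapted to fractional noise the method of Kusuoka and Stroock \cite{KS}, which rests on inverting a Gram matrix indexed by words. Baudoin, Feng and Ouyang \cite{BFO} then observed that it applies to the unbounded vector fields of a Carnot group. This is the closest earlier work, and the shortest route known to us. It still goes through Malliavin calculus, and the Gram matrix is inverted by means of a Norris type lemma, interpolation inequalities and small ball estimates for $B$.

The aim of this note is to dispense with all of these tools. From rough path theory we use only the approximation results that give a meaning to \eqref{eq:sde}, and we prove the following statement.

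\begin{theorem}\label{thm:main}
Let $1/4<H<1$. Assume that the smooth vector fields $V_1,\ldots,V_d$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] For some $r\ge2$, all their Lie brackets of order $r$ vanish.
\item[(b)] The $V_i$ and their iterated brackets grow at most linearly.
\item[(c)] The $V_i$ and their iterated brackets span $\R^m$ at every point.
\end{enumerate}
Then \eqref{eq:sde} has a unique solution, and for every $t>0$ the law of $y_t$ has a $C^\infty$ density with respect to Lebesgue measure.
\end{theorem}

This contains \cite[Theorem 1.1]{HT}. There one assumes $1/3<H<1/2$, (a) and (c), that the $V_i$ have bounded derivatives, and that the brackets of order at least $2$ are constant. The last two assumptions imply (b).

The proof has two ingredients.

\smallskip\noindent
\emph{(i)} We split off from the noise a piecewise linear path with finitely many independent Gaussian increments, and freeze the rest. By nilpotency, the derivatives of $y_T$ with respect to these increments are combinations of brackets with \emph{polynomial} coefficients. Integration by parts then only requires negative moments of one polynomial, a Gram determinant $\Delta$.

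\smallskip\noindent
\emph{(ii)} We cut $[0,T]$ into $N$ blocks. Each block bounds $\Delta$ from below by a polynomial whose degree $\kappa$ and leading part depend neither on $N$ nor on the frozen noise. These $N$ polynomials are independent, so $\bp(\Delta\le\ep)\le c\,\ep^{N/\kappa}$. Since $N$ is arbitrary, this replaces Norris' lemma.

\smallskip
Several ideas are borrowed. The bracket expansion in Lemma \ref{lem:variation} is classical (see \cite{Ch,Ya,St}), and its use for integrating by parts comes from \cite{KS,BOZ}. Splitting off a regular part of the noise and applying anti-concentration of polynomials is done in another setting by Bally and Caramellino \cite{BC}. They use the inequality of Carbery and Wright \cite{CW}, of which we only need an elementary one-variable case. Moldavskaya \cite{Mo} obtains small ball exponents of any order for a Hermite process by using many directions, through a Fourier estimate. Our contribution is the block argument (ii), and the resulting reduction of the whole proof to finite dimension.

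The note is arranged as follows. Section \ref{sec:prelim} collects the facts we need on iterated integrals and fractional noise. The determinant $\Delta$ is estimated in Section \ref{sec:small-ball}. Section \ref{sec:ibp} contains the integration by parts and the proof of Theorem \ref{thm:main}.

\smallskip\noindent
\textbf{Notation:} The letter $c$ denotes a finite positive constant whose value may vary. Vector fields act on functions as first order operators, $[U,V]=\nabla V\,U-\nabla U\,V$, and $A^*$ is the transpose of $A$. For a nonempty word $w=w_1\cdots w_k$ in the letters $1,\ldots,d$, we write $|w|=k$ and
\[
V_w=[\cdots[[V_{w_1},V_{w_2}],V_{w_3}],\ldots,V_{w_k}].
\]
Thus $V_w=0$ if $|w|\ge r$. By Jacobi's identity, every iterated bracket is a linear combination of the $V_w$.

\section{Iterated integrals and fractional noise}\label{sec:prelim}

\subsection{Iterated integrals}
Let $\cw$ be the set of words of length at most $r$, including the empty word. Let $\T$ be the Euclidean space with orthonormal basis $(e_w)_{w\in\cw}$. It is an algebra for the product $e_ve_w=e_{vw}$, with $e_{vw}=0$ when $|vw|>r$. We identify $\R^d$ with the span of $e_1,\ldots,e_d$. For a Lipschitz path $x:[0,T]\to\R^d$ and $s\le t$, set $S^\emptyset_{st}(x)=1$ and
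\[
S^w_{st}(x)=\int_{s<u_1<\cdots<u_k<t}dx^{w_1}_{u_1}\cdots dx^{w_k}_{u_k},
\qquad
S_{st}(x)=\sum_{w\in\cw}S^w_{st}(x)\,e_w .
\]
Splitting the domain of integration gives Chen's relation $S_{st}=S_{su}S_{ut}$ for $s\le u\le t$. If $x$ is affine on $[s,t]$, then $S_{st}(x)=\exp(x_t-x_s)$. We also put
\[
\|x\|_*=\max_{w\in\cw}\,\sup_{0\le s\le t\le T}|S^w_{st}(x)|\ \ge 1 .
\]

\subsection{Approximation of rough equations}
For a Lipschitz path $x$, let $y(x)$ be the solution of the ordinary differential equation obtained by replacing $B$ with $x$ in \eqref{eq:sde}. It exists on $[0,T]$ by (b). Let $B^n$ be the linear interpolation of $B$ at the times $jT2^{-n}$. The following standard facts are the only external input of the proof.

\begin{proposition}\label{prop:standard}
Let $1/4<H<1$.
\begin{enumerate}
\item[(i)] Almost surely $\sup_n\|B^n\|_*<\infty$. Moreover, $\sup_n\be[\|B^n\|_*^q]<\infty$ for every $q\ge1$.
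\item[(ii)] If the $V_i$ are smooth and compactly supported, then almost surely \eqref{eq:sde} has a unique solution, and $y(B^n)$ converges to it uniformly on $[0,T]$.
\end{enumerate}
\end{proposition}

Indeed, the lifts of $B^n$ converge to the canonical rough path above $B$, almost surely and in every $L^q$; see \cite{CQ} and \cite[Chapter 15]{FV}. Item (i) then follows from Lyons' extension theorem \cite[Chapter 9]{FV}, and item (ii) from his continuity theorem \cite[Chapter 10]{FV}.

\subsection{Splitting the noise}
Let $K$ be a power of $2$, and divide $[0,T]$ into consecutive cells $I_1,\ldots,I_K$ of length $T/K$. For $z=(z_1,\ldots,z_K)\in(\R^d)^K$, let $\ell(z)$ be the continuous path that starts at $0$ and is affine on each $I_j$, with increment $z_j$. Throughout, $Z$ denotes a vector of $(\R^d)^K$ with independent $\mathcal N(0,\sigma^2)$ coordinates.

\begin{lemma}\label{lem:split}
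For every $K$ there is $\sigma>0$ such that, whenever $2^n\ge K$, the path $B^n$ has the law of $X^n+\ell(Z)$, where $X^n$ is a random piecewise linear path independent of $Z$.
\end{lemma}

\begin{proof}
The coordinates being independent, we may take $d=1$. Both $B^n$ and $\ell(Z)$ are centered Gaussian vectors in the finite dimensional space of paths that start at $0$ and are affine on the dyadic intervals of order $n$. It is enough to show that the difference of their covariances is nonnegative, since we can then take $X^n$ Gaussian with that covariance.

The linear forms on this space are the maps $x\mapsto\int g\,dx$, where $g$ is a step function on the same intervals, extended by $0$ outside $[0,T]$. We have
\[
\var\Big(\int g\,dB^n\Big)=\var\Big(\int g\,dB\Big)=c_H\int_\R|\hat g(\xi)|^2|\xi|^{1-2H}d\xi .
\]
This usual spectral formula follows by scaling when $g$ is the indicator of an interval, and then by polarization. Parseval's identity and the Cauchy--Schwarz inequality give
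\[
\Big(\int_{I_j}g\Big)^2\le c\int_\R|\widehat{\mathbf 1_{I_j}}(\xi)|^2|\xi|^{2H-1}d\xi\ \cdot\ \var\Big(\int g\,dB^n\Big).
\]
The integral in $\xi$ is finite, because $0<H<1$ and $|\widehat{\mathbf 1_{I_j}}(\xi)|\le\min(T,2/|\xi|)$. Hence
\[
\var\Big(\int g\,d\ell(Z)\Big)=\sigma^2\sum_{j=1}^K\Big(\frac KT\int_{I_j}g\Big)^2\le c\,\sigma^2\,\var\Big(\int g\,dB^n\Big),
\]
with $c$ independent of $n$ and $g$. We take $\sigma^2=1/c$.
\end{proof}

\section{A small ball estimate}\label{sec:small-ball}

Fix a deterministic Lipschitz path $x$. For $z\in(\R^d)^K$, define
\begin{equation}\label{eq:def-M}
M_j(z)=\frac KT\int_{I_j}S_{uT}\big(x+\ell(z)\big)\,du\in\T,
\qquad
\Gamma=\sum_{j=1}^KM_jM_j^*,
\qquad
\Delta=\det\Gamma .
\end{equation}
The coordinate $M_j^w$ is a polynomial in $z$ of degree at most $|w|$, so $\Delta$ is a nonnegative polynomial. The next estimate is the heart of the proof.

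\begin{proposition}\label{prop:small-ball}
For every $p\ge1$ there is a power of two $K$ such that, for every $\sigma>0$,
\[
\sup_x\,\be\big[\Delta(Z)^{-p}\big]<\infty ,
\]
where the supremum runs over all Lipschitz paths $x$.
\end{proposition}

\begin{proof}
\textit{Step 1: A nonzero homogeneous polynomial.}
For $L\ge1$ and $z\in(\R^d)^L$, set
\[
G_j(z)=\Big(\int_0^1\exp(sz_j)\,ds\Big)\exp(z_{j+1})\cdots\exp(z_L),
\qquad
D=\det\sum_{j=1}^LG_jG_j^* .
\]
By Chen's relation, $G_j$ and $D$ are just $M_j$ and $\Delta$ for $x=0$ and $K=L$, whatever the length of the cells. Each $G_j^w$ is homogeneous of degree $|w|$. Every term in the expansion of the determinant is therefore homogeneous of degree $\kappa=2\sum_{w\in\cw}|w|$. We claim that $D\not\equiv0$ for a suitable $L$.

To each $w=w_1\cdots w_k\in\cw$, associate the element $g_w=\exp(e_{w_1})\cdots\exp(e_{w_k})$, with $g_\emptyset=1$, and the string of vectors
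\[
(-e_{w_k},\ldots,-e_{w_1},\,0,\,e_{w_1},\ldots,e_{w_k}).
\]
Concatenate all these strings, and append zeros until the length $L$ is a power of $2$. Call the result $\zeta$. The product of the exponentials along a complete string is $1$. Hence $G_j(\zeta)=g_w$ when $j$ is the middle position of the string of $w$. Now the span of the $g_w$ contains
\[
(\exp(e_{w_1})-1)\cdots(\exp(e_{w_k})-1)=e_w+\text{a combination of longer words}
\]
for every $w\in\cw$, so it is all of $\T$. Thus the $G_j(\zeta)$ span $\T$, and $D(\zeta)>0$. Note that $L$, $\kappa$ and $\zeta$ depend only on $d$ and $r$.

\smallskip\noindent
\textit{Step 2: Independent lower bounds.}
Choose a power of two $N>\kappa p$, and let $K=NL$. Group the cells into $N$ blocks of $L$ consecutive cells. For $1\le b\le N$, let $z^{(b)}\in(\R^d)^L$ be the variables of block $b$, and let $t_b=bT/N$ be its right endpoint. For a cell $I_j$ of this block, Chen's relation gives
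\[
M_j=\widetilde M_j\,S_{t_bT}\big(x+\ell(z)\big),
\qquad\text{where}\quad
\widetilde M_j=\frac KT\int_{I_j}S_{ut_b}\big(x+\ell(z)\big)\,du .
\]
Right multiplication by $S_{t_bT}$ sends $e_w$ to $e_w$ plus longer words, so it has determinant $1$. Since the determinant is monotone on nonnegative symmetric matrices, we obtain
\begin{equation}\label{eq:blocks}
\Delta\ \ge\ \det\sum_{j\text{ in block }b}M_jM_j^*\ =\ \det\sum_{j\text{ in block }b}\widetilde M_j\widetilde M_j^*\ =:\ \Delta_b .
\end{equation}

The polynomial $\Delta_b$ involves only the variables $z^{(b)}$. In particular, $\Delta_1(Z),\ldots,\Delta_N(Z)$ are independent. Next, expand the iterated integral in $\widetilde M^w_j$ according to $dx+d\ell(z)$. The term without $dx$ is $G^w_{j-(b-1)L}(z^{(b)})$, and all other terms have degree less than $|w|$ in $z^{(b)}$. Therefore, for every $x$,
\begin{equation}\label{eq:leading}
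\Delta_b(z)=D(z^{(b)})+\text{a polynomial in $z^{(b)}$ of degree less than }\kappa .
\end{equation}

\smallskip\noindent
\textit{Step 3: Conclusion.}
Let $v=\zeta/|\zeta|$, so that $D(v)>0$. Write $Z^{(b)}=\eta v+Z^\perp$, where $\eta\sim\mathcal N(0,\sigma^2)$ is independent of $Z^\perp$. Given $Z^\perp$, relation \eqref{eq:leading} shows that
\[
\Delta_b(Z)=D(v)\,(\eta-\lambda_1)\cdots(\eta-\lambda_\kappa)
\]
for some complex numbers $\lambda_1,\ldots,\lambda_\kappa$. If $\Delta_b(Z)\le\ep$, then $\eta$ lies within $(\ep/D(v))^{1/\kappa}$ of the real part of one of them. As $\eta$ has a bounded density, $\bp(\Delta_b(Z)\le\ep)\le c\,\ep^{1/\kappa}$, with $c$ independent of $x$ and $\ep$. By \eqref{eq:blocks} and independence,
\[
\bp\big(\Delta(Z)\le\ep\big)\le c^N\ep^{N/\kappa}\qquad\text{for all }\ep>0 .
\]
Since $N/\kappa>p$, the proposition follows.
\end{proof}

\section{Integration by parts and smoothness of the density}\label{sec:ibp}

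We now assume (a) and (b). Condition (c) enters only in the very last step.

\subsection{Variation of the driving path}
The next lemma explains why the vectors $M_j$ are relevant.

\begin{lemma}\label{lem:variation}
For Lipschitz paths $x,h$ and $t\in[0,T]$,
\begin{equation}\label{eq:variation}
\frac{d}{d\ep}\Big|_{\ep=0}y_t(x+\ep h)=\sum_{i=1}^d\sum_{w\in\cw}\Big(\int_0^tS^w_{ut}(x)\,dh^i_u\Big)\,V_{iw}\big(y_t(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y(x)$, and let $J_u$ be the Jacobian at $y_u$ of the flow from time $u$ to time $t$. Thus $J_t$ is the identity and $dJ_u=-\sum_lJ_u\nabla V_l(y_u)\,dx^l_u$. By variation of constants, the left side of \eqref{eq:variation} equals $\sum_i\int_0^tJ_uV_i(y_u)\,dh^i_u$. For any smooth vector field $U$, differentiating $J_uU(y_u)$ in $u$ gives
\[
J_uU(y_u)=U(y_t)+\sum_{l=1}^d\int_u^tJ_s[U,V_l](y_s)\,dx^l_s .
\]
Iterate this identity, starting from $U=V_i$. The iteration terminates by (a), and yields $J_uV_i(y_u)=\sum_{w\in\cw}S^w_{ut}(x)V_{iw}(y_t)$.
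\end{proof}

As a first application, we check that the unboundedness of the vector fields is harmless.

\begin{corollary}\label{cor:existence}
Almost surely, \eqref{eq:sde} has a unique solution $y$ on $[0,T]$, and $y(B^n)\to y$ uniformly.
\end{corollary}

\begin{proof}
Apply \eqref{eq:variation} at the path $\theta x$, in the direction $x$. This gives
\[
\frac{d}{d\theta}y_t(\theta x)=\sum_{i,w}\theta^{|w|}S^{iw}_{0t}(x)\,V_{iw}\big(y_t(\theta x)\big),\qquad 0\le\theta\le1,
\]
where only words with $|iw|<r$ contribute. By (b) and Gronwall's lemma, $1+|y_t(x)|\le(1+|a|)e^{c\|x\|_*}$. Proposition \ref{prop:standard}(i) then shows that, almost surely, all the paths $y(B^n)$ stay in one ball. Multiply the $V_i$ by a smooth cutoff equal to $1$ on a larger ball, which does not change these paths. By Proposition \ref{prop:standard}(ii), they converge to the solution of the truncated equation. This limit stays in the smaller ball, so it solves \eqref{eq:sde}. Finally, any two solutions are bounded, so they solve a common truncated equation and coincide.
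\end{proof}

\subsection{Integration by parts along the brackets}
We can now remove derivatives along the $V_w$, using the variables $Z$ only.

\begin{proposition}\label{prop:ibp}
Let $k\ge1$, let $K$ be given by Proposition \ref{prop:small-ball} with $p=4k$, and let $\sigma>0$. There exist $c,q\ge1$ such that, for every Lipschitz path $x$, all nonempty words $w^1,\ldots,w^k\in\cw$ and every $f\in C_c^\infty(\R^m)$,
\[
\Big|\be\Big[(V_{w^1}\cdots V_{w^k}f)\big(y_T(x+\ell(Z))\big)\Big]\Big|\le c\,\|f\|_\infty\,\be\big[\|x+\ell(Z)\|_*^q\big].
\]
\end{proposition}

\begin{proof}
Put $Y(z)=y_T(x+\ell(z))$, and write $\partial_{ji}$ for $\partial/\partial z_j^i$. Inside expectations, functions of $z$ are evaluated at $Z$.

\smallskip\noindent
\textit{Step 1: Removing one derivative.}
Let $\varphi\in C_c^\infty(\R^m)$. Lemma \ref{lem:variation} and definition \eqref{eq:def-M} give
\begin{equation}\label{eq:chain}
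\partial_{ji}\big[\varphi(Y)\big]=\sum_{w\in\cw}M_j^w\,(V_{iw}\varphi)(Y).
\end{equation}
Set $A_j=\operatorname{adj}(\Gamma)M_j$, where $\operatorname{adj}$ denotes the adjugate matrix. The vectors $A_j$ are polynomial in $z$, and $\sum_jA_jM_j^*=\Delta\,\mathrm{Id}$. Hence \eqref{eq:chain} can be inverted:
\[
\Delta\cdot(V_{iw}\varphi)(Y)=\sum_{j=1}^KA_j^w\,\partial_{ji}\big[\varphi(Y)\big].
\]
The Gaussian adjoint of $\partial_{ji}$ is $\partial_{ji}^*=\sigma^{-2}z_j^i-\partial_{ji}$. For a polynomial $P$ and an integer $0\le l\le2k-2$, we thus get
\begin{equation}\label{eq:one-step}
\be\Big[\frac{P}{\Delta^l}\,(V_{iw}\varphi)(Y)\Big]
=\sum_{j=1}^K\be\Big[\frac{PA_j^w}{\Delta^{l+1}}\,\partial_{ji}\big[\varphi(Y)\big]\Big]
=\be\Big[\frac{\widehat P}{\Delta^{l+2}}\,\varphi(Y)\Big],
\end{equation}
where $\widehat P$ is the polynomial
\begin{equation}\label{eq:P-hat}
\widehat P=\sum_{j=1}^K\Big(\Delta\,\partial_{ji}^*(PA_j^w)+(l+1)\,PA_j^w\,\partial_{ji}\Delta\Big).
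\end{equation}
To justify the last equality in \eqref{eq:one-step}, first replace $\Delta$ with $\Delta+\ep$. The function $\varphi(Y)$ is bounded, and its derivatives grow at most polynomially by \eqref{eq:chain}, so ordinary Gaussian integration by parts applies. All integrands are dominated by a polynomial times $1+\Delta^{-2k}$, which is integrable by Proposition \ref{prop:small-ball}. We may therefore let $\ep\to0$.

\smallskip\noindent
\textit{Step 2: Iteration.}
Apply \eqref{eq:one-step} $k$ times, starting from $P=1$ and $l=0$. We obtain a polynomial $P_k$ such that
\[
\be\big[(V_{w^1}\cdots V_{w^k}f)(Y)\big]=\be\big[P_k\,\Delta^{-2k}f(Y)\big].
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:small-ball}, this is at most $c\,\|f\|_\infty\,\be[P_k^2]^{1/2}$ in absolute value.

Let $\rho$ be the largest absolute value of a coefficient of the polynomials $M_j^w$. We have $\rho\ge1$, because $M_j^\emptyset=1$. By \eqref{eq:P-hat}, the degree of $P_k$ is bounded independently of $x$, and its coefficients are fixed polynomial functions of those of the $M_j^w$. Hence $\be[P_k^2]^{1/2}\le c\,\rho^q$, with $c$ and $q\ge1$ independent of $x$. Finally, all norms are equivalent on the space of polynomials of degree at most $r$ in $dK$ variables, so
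\[
\rho\le c\max_{j,w}\be\big[|M_j^w(Z)|\big]\le c\,\be\big[\|x+\ell(Z)\|_*\big].
\]
Jensen's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Existence and uniqueness were obtained in Corollary \ref{cor:existence}. Since $T>0$ is arbitrary, it is enough to consider the law of $y_T$.

\smallskip\noindent
\textit{Step 1: Derivatives along the brackets.}
Fix $k\ge1$. Choose $K$ as in Proposition \ref{prop:ibp}, and then $\sigma$ as in Lemma \ref{lem:split}. For $2^n\ge K$, apply Proposition \ref{prop:ibp} with $x=X^n$, and average over $X^n$. This gives
\[
\big|\be\big[(V_{w^1}\cdots V_{w^k}f)(y_T(B^n))\big]\big|\le c\,\|f\|_\infty\,\be\big[\|B^n\|_*^q\big],
\]
with $c$ and $q$ independent of $n$. Letting $n\to\infty$, we deduce from Proposition \ref{prop:standard}(i) and Corollary \ref{cor:existence} that
\begin{equation}\label{eq:final}
\big|\be\big[(V_{w^1}\cdots V_{w^k}f)(y_T)\big]\big|\le c_k\|f\|_\infty,\qquad f\in C_c^\infty(\R^m).
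\end{equation}
This also holds trivially for $k=0$, and it extends to complex valued $f$.

\smallskip\noindent
\textit{Step 2: Ordinary derivatives.}
Let $\mathbf V$ be the matrix whose columns are the $V_w$, for nonempty $w\in\cw$. By (c), it has the smooth right inverse $\mathbf V^*(\mathbf V\mathbf V^*)^{-1}$. So there are smooth functions $\alpha_{lw}$ such that $\partial_l=\sum_w\alpha_{lw}V_w$ for $1\le l\le m$. For $\chi\in C_c^\infty(\R^m)$ and smooth $f$, it follows that
\[
\chi\,\partial_lf=\sum_w\Big(V_w(\chi\alpha_{lw}f)-f\,V_w(\chi\alpha_{lw})\Big).
\]
By induction on the order of the multi-index $\beta$, the function $\chi\,\partial^\beta f$ is a finite sum of terms $V_{w^1}\cdots V_{w^k}(\psi f)$, where $k\le|\beta|$ and $\psi\in C_c^\infty(\R^m)$ does not depend on $f$. Taking $f=e^{\mathrm i\langle\xi,\cdot\rangle}$ and using \eqref{eq:final}, we find
\[
\sup_{\xi\in\R^m}\,|\xi^\beta|\,\big|\be\big[\chi(y_T)\,e^{\mathrm i\langle\xi,y_T\rangle}\big]\big|<\infty\qquad\text{for every }\beta .
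\]
By Fourier inversion, the law of $y_T$ multiplied by $\chi$ has a $C^\infty$ density. Since $\chi$ may be taken equal to $1$ on any ball, the law of $y_T$ itself has a $C^\infty$ density. \qed

\end{document}
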